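\documentclass[aps,preprint,amsmath,amssymb,amsfonts]{revtex4}

\newcommand{\del}{\partial}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calA}{\mathcal{A}}

\begin{document}

\title{The exact imaginary part of the action in second-order gravity theories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The gravitational action of a bounded Lorentzian region has an imaginary part, which comes from the surfaces where the boundary changes signature. Neiman found that in General Relativity and Lovelock gravity, each such surface contributes a quarter of its black hole entropy. For Lovelock gravity, this was derived at sharp corners and extended to smooth boundaries by a prescription. We calculate the imaginary part on smooth boundaries exactly. We do so for every parity-even theory of a metric, scalars and Abelian gauge fields that is polynomial in derivatives and has second-order field equations. The result is the entropy term plus finitely many corrections, fixed by the nonlinear part of the quasilocal energy. The corrections vanish in the limit of a sharp corner, which proves the expected entropy formula for this whole class, including the polynomial Horndeski theories. On smooth boundaries they are generally nonzero. In Gauss-Bonnet gravity with $d\geq 5$, they make the imaginary action unbounded in both directions, even in flat space. In $d=4$, they appear for the cubic Galileon and the scalar-Gauss-Bonnet coupling.
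\end{abstract}

\maketitle
\tableofcontents
\newpage

\section{Introduction} \label{sec:intro}

\subsection{Imaginary actions and entropy}

The boundary of a finite spacetime region is typically spacelike in some places and timelike in others. In between lie ``flip surfaces'', where its normal is null. The York-Gibbons-Hawking term \cite{York,GH} has a pole at these surfaces, and integrating around the pole makes the action complex. This is related to the complex angles of Lorentzian geometry \cite{Sorkin,LoukoSorkin}. Neiman \cite{Neiman1,Neiman2} showed that the imaginary part takes a suggestive form:
\begin{align}
 \Im S = \frac{1}{4}\sum_{\mathrm{flips}}\sigma \ . \label{eq:old}
\end{align}
Here $\sigma$ is the black hole entropy functional of the flip surface. It is $A/4G$ in General Relativity (GR), and the Jacobson-Myers functional \cite{JM} in Lovelock gravity \cite{Lovelock}. No stationarity is needed. In \cite{Neiman3}, eq. \eqref{eq:old} was related to the Euclidean calculation of \cite{BTZ} and extended to couplings $f(\phi)R$. It was also noted there that non-convex flips must be counted with a minus sign.

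Corner and null boundary terms have since been studied systematically, both in GR \cite{Lehner,Jubb} and in Lovelock gravity \cite{Cano,CP}. They now serve to derive gravitational entropy from path integrals \cite{CE,Marolf,KS}. However, two questions about \eqref{eq:old} itself appear to have stayed open.

The first concerns its scope. The formula is expected to hold in every theory with two time derivatives \cite{Neiman3,Neiman4}. This includes scalar-tensor theories with derivative couplings \cite{Horndeski,DGSZ}, whose boundary terms \cite{PS} are nonlinear in the normal derivatives. We know of no derivation for such theories.

The second concerns smooth boundaries. The Lovelock calculation in \cite{Neiman2} assumes that each flip is hidden in a sharp corner. On a smooth boundary, there are additional singular terms. This was pointed out in \cite{Neiman2}, where it was proposed to discard them by defining a smooth flip as a limit of corners. The terms were not evaluated, so the imaginary part of the boundary integral over a smooth hypersurface has remained unknown, even for a ball in flat space.

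\subsection{Outline of the paper}

In this paper, we answer both questions with a single formula. Near a flip surface $\Sigma$, the boundary metric can be brought to the form $-2\kappa u\,du^2 + \gamma_{ij}(u,x)dx^i dx^j$, with a constant $\kappa>0$. The constant measures how fast the boundary bends away from the light rays that touch it at $\Sigma$. We will show that:
\begin{align}
 \Im S = \sum_{\mathrm{flips}} s\left[\frac{\sigma}{4}
   + \pi\sum_{j\geq 1}\frac{j!}{(2j+1)!}\left(-\frac{2}{\kappa}\right)^{j}\left.\frac{d^{j-1}\beta_j}{du^{j-1}}\right|_{u=0}\right] \ . \label{eq:result}
\end{align}
The sign $s$ is $+1$ for convex flips and $-1$ for concave ones. The quantity $\sigma$ is the Wald entropy \cite{Wald,IW} of the product geometry $\mathbb{R}^{1,1}\times\Sigma$, carrying the fields induced on $\Sigma$. The $\beta_j(u)$ are integrals over the constant-$u$ surfaces, which can be read off from the field equations through eq. \eqref{eq:beta} below. Up to a numerical factor, $\beta_j$ is the term of order $2j+1$ in normal derivatives in the Brown-York energy \cite{BY}. Only finitely many of the $\beta_j$ are nonzero.

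Eq. \eqref{eq:result} is exact, and holds off-shell in any dimension. It applies to all the theories defined in section \ref{sec:setup:Q}, with no need to know their boundary terms explicitly. We derive from it the following consequences:
\begin{enumerate}
 \item When a corner is rounded off at a scale $\lambda$, the corrections are $O(\lambda)$. Thus, \eqref{eq:old} holds at sharp corners in all these theories, with the signs $s$ included. On a Killing horizon, $\sigma$ equals the black hole's Wald entropy.
 \item The corrections vanish at every smooth flip if and only if the quasilocal energy is linear in normal derivatives. For Lovelock gravity, this leaves only GR and the topological term.
 \item For a ball in flat space, the Gauss-Bonnet term contributes $(d+2)/6$ times the value \eqref{eq:old}. For other flat regions of bounded size in $d\geq 5$, its contribution can be arbitrarily large, with either sign.
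\end{enumerate}

The closest mathematical work is that of Bernig, Faifman and Solanes \cite{BFS}. They construct complex-valued curvature measures for domains with signature-changing boundaries, using distributions of the kind that we use below. In physical terms, this defines the regularized Lovelock action. They also prove that these measures are intrinsic on submanifolds, and that the topological term gives the Euler characteristic. To our knowledge, neither the evaluation \eqref{eq:result} nor its Lovelock case \eqref{eq:Lovelock} has appeared before.

Our result has two main restrictions. The flip surfaces must be non-degenerate, in a sense that makes them spacelike. Also, the couplings that require a boundary term must be polynomial in derivatives. Boundaries with extended null segments are not treated.

Section \ref{sec:setup} defines the action and expresses $\Im S$ as a residue. Section \ref{sec:general} derives \eqref{eq:result} and applies it to corners and black holes. Section \ref{sec:examples} evaluates it in specific theories. In section \ref{sec:compare}, we test it against direct integrations of known boundary terms. We conclude in section \ref{sec:discuss}.

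Our metric is mostly-plus, in $d$ dimensions. Indices $(\mu,\nu,\dots)$ refer to spacetime, $(a,b,\dots)$ to the boundary, $(i,j,\dots)$ to a flip surface, and $(A,B,\dots)$ to the two remaining directions. All fields are smooth. The region $\Omega$ is compact, and its boundary is $B$.

\section{The action of a second-order theory} \label{sec:setup}

\subsection{The boundary term} \label{sec:setup:Q}

The fields $\Phi$ consist of a Lorentzian metric and any number of scalars $\phi$ and Abelian gauge fields $\calA$. We make two assumptions about the Lagrangian density $\calL$:
\begin{enumerate}
 \item[(i)] It is $\sqrt{-g}$ times a finite sum of complete contractions of the Riemann tensor, $\nabla\phi$, $F=d\calA$ and their covariant derivatives. The contractions use the metric alone, with no Levi-Civita tensor. The coefficients are real, smooth functions of the scalars.
 \item[(ii)] Its Euler-Lagrange expressions $E$ contain at most second derivatives of $\Phi$.
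\end{enumerate}
One may add any further real Lagrangian that needs no boundary term, such as that of minimally coupled matter. This has no effect on $\Im S$. The action is:
\begin{align}
 S = \int_\Omega \calL\, d^dx + \int_B Q\, d^{d-1}x \ .
\end{align}

To specify $Q$, consider first a timelike patch of $B$. Near it, we use the Gaussian gauge $ds^2 = dz^2 + h_{ab}dx^a dx^b$, $\calA_z=0$, with $z$ the outward distance from $B$. We write $q=(h_{ab},\phi,\calA_a)$ for the induced fields, and $q_k=\del_z^k q$ for their normal derivatives. We call a density \emph{polynomial} if it is $\sqrt{-h}$ times a finite sum of contractions of the intrinsic curvature, $\del_a\phi$, $F_{ab}$, the $q_{k\geq 1}$ and their tangential covariant derivatives, with coefficients that depend on $\phi$. We call it \emph{odd} if it changes sign under $q_k\to(-1)^k q_k$. The symbol $\simeq$ denotes equality up to the tangential divergence of a polynomial current.

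We require $Q$ to be an odd polynomial density that gives a Dirichlet variational principle:
\begin{align}
 \delta S = \int_\Omega E\cdot\delta\Phi + \int_B \Pi\cdot\delta q \ , \label{eq:Dirichlet}
\end{align}
for variations that meet $B$ only in its timelike part. Oddness means that the boundary terms of two adjacent regions cancel on their interface. It excludes purely intrinsic additions to $Q$. The standard boundary terms \cite{York,GH,Myers,PS} are odd.

We now show that such a $Q$ exists and is unique up to $\simeq$. The argument is the usual homotopy construction of variational calculus \cite{Anderson}. We include it because we will need some properties of the momentum $\Pi$.

In Gaussian gauge, integration by parts gives $\delta\calL\simeq E\cdot\delta q+\del_z\Theta$. Here $\Theta$ is linear in the $\delta q_k$. It is odd, since $\calL$ is even by (i). Define $\omega=\delta_1\Theta(\delta_2)-\delta_2\Theta(\delta_1)$. The antisymmetrized second variation of $\calL$ vanishes, so that:
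\begin{align}
 \del_z\omega \simeq \delta_2E\cdot\delta_1 q - \delta_1E\cdot\delta_2 q \ . \label{eq:omega}
\end{align}
Write $\omega\simeq\sum\delta_1q_k\cdot\omega_{kl}\,\delta_2q_l$, with $\omega_{kl}$ tangential differential operators. Let $M$ be the largest value of $k+l$ that occurs. Then $\del_z\omega$ has nonzero terms with $M+1$ normal derivatives on the variations. Indeed, at this order, $\del_z$ multiplies the generating polynomial $\sum_{k+l=M}\omega_{kl}x^ky^l$ by $x+y$. By (ii), the right-hand side of \eqref{eq:omega} has at most two such derivatives. Therefore $M\leq 1$, and $\omega\simeq 0$ whenever $\delta_1q_0=\delta_2q_0=0$.

Thus, at fixed $q_0$, $\Theta$ is a closed one-form on the linear space of normal derivatives. The Poincar\'e lemma then provides an odd polynomial density:
\begin{align}
 Q = -\int_0^1 dt\,\Theta(q^t;\del_t q^t) \ ; \qquad q^t(z)\equiv q(tz) \ , \label{eq:Q}
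\end{align}
which satisfies $\delta Q+\Theta\simeq\Pi\cdot\delta q_0$ for some odd $\Pi$. This gives \eqref{eq:Dirichlet} in Gaussian gauge. Near $B$, a general variation differs from a Gaussian one by a diffeomorphism and a gauge transformation that are trivial on $B$. These change none of the terms in \eqref{eq:Dirichlet}. Conversely, any odd Dirichlet boundary term obeys $\del_tQ(q^t)\simeq-\Theta(q^t;\del_tq^t)$ and vanishes at $t=0$. It therefore agrees with \eqref{eq:Q} up to $\simeq$.

Finally, we have:
\begin{align}
 \delta(\calL+\del_zQ)\simeq(E+\del_z\Pi)\cdot\delta q_0+\Pi\cdot\delta q_1 \ .
\end{align}
The functional on the left is thus independent of the $q_{k\geq2}$, and so are its functional derivatives. We conclude:
\begin{align}
 \Pi \text{ and } E+\del_z\Pi \text{ contain no } q_{k\geq2} \ ; \qquad \Pi=0 \text{ when } q_1=0 \ . \label{eq:Pi}
\end{align}

Let us now leave the timelike patch. Choose a coordinate $\rho$ such that $\Omega$ lies at $\rho\leq0$. Set $n=d\rho$ and $\nu=n\cdot n$. The unit normal is $n/\sqrt{\nu}$, and $\sqrt{-h}=\sqrt{\nu}\sqrt{-g}$. An odd polynomial density can be written in terms of bulk tensors and an odd number of unit normals, possibly differentiated. The square roots of $\nu$ therefore combine into integer powers. This means that $Q$ and $\Pi$ take the form:
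\begin{align}
 \frac{\text{real and smooth}}{\nu^k} \ . \label{eq:pole}
\end{align}
We use this same expression on all of $B$, as in \cite{Neiman2}. Since \eqref{eq:Dirichlet} amounts to a rational identity in $n$ and its derivatives, it continues to hold where $\nu<0$.

\subsection{Flip surfaces} \label{sec:setup:flip}

A flip surface $\Sigma$ is a connected component of the set $\nu=0$ in $B$. On it, the vector $n^\mu$ is null and tangent to $B$. We assume that every flip is non-degenerate:
\begin{align}
 n^\mu\del_\mu\nu = 2n^\mu n^\lambda\nabla_\mu n_\lambda \neq 0 \quad\text{on }\Sigma \ . \label{eq:nondeg}
\end{align}
Then $\Sigma$ is a closed surface transverse to $n^\mu$ within $B$, and so is spacelike. The sign of \eqref{eq:nondeg} is the sign $s$ in \eqref{eq:result}. For $s=+1$, the light rays that touch $B$ at $\Sigma$ stay locally outside $\Omega$, and we call the flip convex.

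The induced metric near $\Sigma$ has a normal form, familiar from the study of type-changing metrics \cite{KK}. For any chosen constant $\kappa>0$, there are coordinates on $B$ and a gauge in which:
\begin{align}
 h = -2\kappa u\,du^2 + \gamma_{ij}(u,x)\,dx^idx^j \ ; \qquad \calA_u=0 \ . \label{eq:normal}
\end{align}
We will only need this up to terms that vanish to infinite order at $u=0$, which is easy to prove. Let $v$ be a coordinate that vanishes on $\Sigma$ and is positive on the timelike side. Its level sets near $\Sigma$ are spacelike. Transporting the $x^i$ orthogonally to them, we get $h=-vH\,dv^2+\gamma_{ij}dx^idx^j$. Since $\det h=\nu\det g$ has a simple zero, we have $H>0$. Now set $u=v\,a(v,x)$, and demand $h^{ab}\del_au\,\del_bu=-1/(2\kappa u)$. This becomes:
\begin{align}
 a(a+v\del_va)^2 = \frac{H}{2\kappa}+v^3Ha\,\gamma^{ij}\del_ia\,\del_ja \ . \label{eq:eikonal}
\end{align}
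Expand $a=\sum a_k(x)v^k$. The leading order gives $a_0^3=H|_\Sigma/2\kappa$. The order $v^k$ gives $(2k+3)a_0^2a_k$ in terms of the lower coefficients. Thus, the Taylor series of $u$ exists and is unique. We choose a smooth function with this series, and transport the $x^i$ orthogonally to its level sets. Integrating $\calA_u$ along $u$ then gives the gauge transformation that completes \eqref{eq:normal}.

The boundary data is now a one-parameter family of fields $(\gamma_{ij},\phi,\calA_i)$ on $\Sigma$. We denote this family by $q(u)$, and its $u$-derivatives by primes. On $\Sigma$, the vector $L=\del_u$ is the null normal that points towards the timelike part of $B$. The first derivatives are:
\begin{align}
 k_{ij}\equiv\tfrac12\gamma_{ij}'=\nabla_iL_j \ ; \qquad \phi'=L^\mu\del_\mu\phi \ ; \qquad \calA_i'=L^\mu F_{\mu i} \ .
\end{align}
If $n$ is scaled so that $n^\mu=\pm L^\mu$ on $\Sigma$, then $\kappa=|L^\mu L^\lambda\nabla_\mu n_\lambda|$. Changing $\kappa$ amounts to a constant rescaling of $u$, which will leave \eqref{eq:result} invariant.

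\subsection{The imaginary part as a residue} \label{sec:setup:residue}

We define the integral of $Q$ by replacing $\nu\to\nu+i0$ in \eqref{eq:pole}. This agrees with the sign convention of \cite{Neiman2}. For a density of the form \eqref{eq:pole}, let $\Res$ denote the coefficient of $1/u$ in the expansion of its integral over the $x^i$. Since $\Im(u+i0)^{-k}=\pi(-1)^k\delta^{(k-1)}(u)/(k-1)!$, we have:
\begin{align}
 \Im S = -\pi\sum_{\mathrm{flips}}\Res Q \ . \label{eq:residue}
\end{align}
The residue is determined by the timelike side $u>0$. It vanishes on smooth densities, and on divergences of currents of the form \eqref{eq:pole}. In particular, it is insensitive to the freedom $\simeq$ in $Q$.

This definition is also the limit from any small complex deformation of the metric of the appropriate sign. Take $g_\varepsilon=g-i\varepsilon m$, with a real symmetric tensor $m$ such that $m_{\mu\lambda}L^\mu L^\lambda>0$ on the flips. Near $\Sigma$, we then have $\Im\nu_\varepsilon>0$ and $\del_u\nu_\varepsilon\neq0$. Integrating by parts $k$ times replaces $\nu_\varepsilon^{-k}$ by $\ln\nu_\varepsilon$, with a coefficient that converges uniformly as $\varepsilon\to0^+$. The logarithm converges in $L^1$ to $\ln(\nu+i0)$, so the limit is independent of $m$. The opposite sign of $\varepsilon$, which corresponds to the usual Wick rotation $t\to e^{-i\varepsilon}t$, gives the complex-conjugate action.

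Our main tool is the variation of the residue. Consider a family of configurations along which $\nu$ keeps its simple zero at $u=0$. We claim that:
\begin{align}
 \delta\Res Q = \Res(\Pi\cdot\delta q) \ . \label{eq:dRes}
\end{align}
To see this, let $\Theta^\rho$ be the boundary density produced by varying $\calL$ in the regular coordinates $(\rho,u,x)$. It is smooth at $\Sigma$. For an arbitrary $\delta\Phi$, the combination $\delta Q+\Theta^\rho-\Pi\cdot\delta q$ is linear in $\delta\Phi$ and its derivatives, with coefficients of the form \eqref{eq:pole}. Integrating by parts along $B$, we can write it as $\sum_kC_k\cdot\del_\rho^k\delta\Phi$, plus the divergence of a current of the same form. By \eqref{eq:Dirichlet}, its integral vanishes for all variations supported at $u>0$. Hence all the $C_k$ vanish there, and the combination has no residue. Since $\Res\Theta^\rho=0$, and since $\delta$ commutes with $\Res$ when the pole stays in place, eq. \eqref{eq:dRes} follows.

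\section{The imaginary part of the general action} \label{sec:general}

\subsection{Smooth boundaries and their intrinsic data} \label{sec:general:model}

Exchanging $\Omega$ with its complement reverses both $s$ and $Q$, and leaves $\nu$ unchanged. It is therefore enough to treat a convex flip.

Eq. \eqref{eq:dRes} lets us replace the spacetime near $\Sigma$ by a simpler one with the same induced fields. We choose:
\begin{align}
 ds^2 = 2\,du\,d\rho - 2\kappa u\,du^2 + \gamma_{ij}(u,x)\,dx^idx^j \ ; \quad \phi=\phi(u,x) \ ; \quad \calA=\calA_i(u,x)dx^i \ . \label{eq:model}
\end{align}
Here $n^\mu\del_\mu=\del_u+\nu\del_\rho$ and $\nu=2\kappa u$.

To justify the replacement, interpolate linearly between the original fields and \eqref{eq:model}. On $\Sigma$, both metrics have $g_{uu}=g_{ui}=0$ and the same $g_{ij}$. It follows that $n^\mu\del_\mu=\del_u/g_{u\rho}$ there, so convexity means $g_{u\rho}>0$. These conditions hold along the interpolation, and give $\det g=-g_{u\rho}^2\det\gamma\neq0$. Thus, all the intermediate metrics are Lorentzian near $\Sigma$. The induced fields are constant along the interpolation, up to terms that vanish to infinite order at $u=0$. By \eqref{eq:dRes}, the residue doesn't change.

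We see that the contribution of a flip depends only on $s$ and on the induced fields. The same variational reasoning was used for corners in \cite{Neiman3}. At a smooth flip, however, the induced data includes $\kappa$ and the derivatives of $q(u)$.

\subsection{Reduction to two dimensions} \label{sec:general:2d}

Keeping the family $q(u)$ fixed, consider the ansatz:
\begin{align}
 ds^2 = g_{AB}(y)dy^Ady^B + \gamma_{ij}(w(y),x)\,dx^idx^j \ ; \quad \phi=\phi(w(y),x) \ ; \quad \calA=\calA_i(w(y),x)dx^i \ . \label{eq:ansatz}
\end{align}
Integrating the action over $\Sigma$ gives a covariant two-dimensional theory of a metric $g_{AB}$ and a single scalar $w$. The model \eqref{eq:model} is a configuration of this theory, with a flat 2d metric and $w=u$.

Write the reduced bulk variation as $\int d^2y\sqrt{-g_2}\,(\calE^{AB}\delta g_{AB}+\calE_w\delta w)$. The quantities $\calE^{AB}$ and $\calE_w$ are integrals of $E$ over $\Sigma$, so they are of second order. We claim that:
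\begin{align}
 \calE^{AB} = \beta(w,\chi)\left(\nabla^A\nabla^Bw-g^{AB}\Box w\right)+\dots \ ; \qquad \beta=\sum_{j\geq0}\beta_j(w)\chi^j \ , \label{eq:beta}
\end{align}
where $\chi\equiv\nabla_Aw\nabla^Aw$, and the dots depend only on $w$ and $\nabla w$. This defines the functions $\beta_j$ in \eqref{eq:result}.

The structure \eqref{eq:beta} is known from 2d Horndeski theory \cite{Horndeski,TK,Borissova}, and has a short proof. The Bianchi identity $2\nabla_A\calE^{AB}=\calE_w\nabla^Bw$ shows that $\nabla_A\calE^{AB}$ has no third derivatives. In particular, it has no gradient of the 2d curvature scalar, so $\calE^{AB}$ doesn't depend on that scalar. Next, let $T(Y)$ be the derivative of $\calE^{AB}$ with respect to $\nabla\nabla w$, in the direction of a symmetric tensor $Y$. The absence of $\nabla\nabla\nabla w$ means that $T(p\otimes p)$ annihilates $p$, for every covector $p$. In two dimensions, a symmetric tensor quadratic in $p$ with this property is a fixed multiple of $p\otimes p-p^2g$. Thus, $T(Y)=\beta\,(Y-g\tr Y)$. The symmetry of second derivatives with respect to $\nabla\nabla w$ now reads:
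\begin{align}
 d\beta(Y_1)\,(Y_2-g\tr Y_2)=d\beta(Y_2)\,(Y_1-g\tr Y_1) \ .
\end{align}
The map $Y\mapsto Y-g\tr Y$ is invertible. Taking $Y_1$ and $Y_2$ linearly independent, we find that $\beta$ is independent of $\nabla\nabla w$. It is therefore a scalar polynomial in $\nabla w$, which proves \eqref{eq:beta}.

The function $\beta$ determines the one component of $\Pi$ that we need. Near a timelike boundary, write the 2d metric as $dz^2-N^2d\tau^2$. Define $P$ by $\int_\Sigma\Pi^{\tau\tau}\delta h_{\tau\tau}=2P\,\delta N$. Then $-2P$ is the unsubtracted Brown-York energy. By \eqref{eq:Pi}, $P$ contains at most first $z$-derivatives, and so does $\calE^\tau_\tau+\del_zP$. By \eqref{eq:beta}, the only second $z$-derivative in $\calE^\tau_\tau$ is the term $-\beta\,\del_z^2w$. It follows that $P$ depends on normal derivatives only through the undifferentiated quantity $w_z\equiv\del_zw$, with $\del P/\del w_z=\beta$. Since $P$ vanishes with the normal derivatives, we obtain:
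\begin{align}
 P = \int_0^{w_z}dy\ \beta\!\left(w,\ y^2-\frac{(\del_\tau w)^2}{N^2}\right) \ . \label{eq:P}
\end{align}

For $N=1$ and $w=w(z)$, this reduces to $P=\sum_j\beta_jw_z^{2j+1}/(2j+1)$. In this case the normal derivative of the fields is $q_1=w_zq'$, and $\Pi$ is polynomial in $q_1$. We conclude that \emph{$\beta_j$ is the integral over $\Sigma$ of a local expression in $q$ and $q'$, homogeneous of degree $2j+1$ in $q'$}. The expression may involve derivatives along $\Sigma$, but not $q''$.

\subsection{Evaluating the residue} \label{sec:general:evaluate}

We now vary $\kappa$ in the model \eqref{eq:model}, at fixed $q(u)$. The only induced field that changes is $h_{uu}$. On the timelike side of the boundary, we take $\tau=u$. We then have:
\begin{align}
 N=\sqrt{\nu} \ ; \qquad w_z=\frac{1}{\sqrt{\nu}} \ ; \qquad \del_\tau w=1 \ ; \qquad 2\delta N=\sqrt{\nu}\,\frac{\delta\kappa}{\kappa} \ .
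\end{align}
Substituting $y=t/\sqrt{\nu}$ in \eqref{eq:P}, and using $\int_0^1(1-t^2)^jdt=4^j(j!)^2/(2j+1)!$, we get:
\begin{align}
 \int_\Sigma\Pi\cdot\delta q = \frac{\delta\kappa}{\kappa}\sum_{j\geq0}\frac{4^j(j!)^2}{(2j+1)!}\,\frac{(-1)^j\beta_j(u)}{(2\kappa u)^j} \ .
\end{align}
The $j=0$ term is regular. For the others, the residue of $\beta_j/u^j$ is $\beta_j^{(j-1)}(0)/(j-1)!$. Eq. \eqref{eq:dRes} is now a differential equation in $\kappa$, whose solution is:
\begin{align}
 \Res Q = \left.\Res Q\right|_{\kappa\to\infty}-\sum_{j\geq1}\frac{j!}{(2j+1)!}\left(-\frac{2}{\kappa}\right)^j\beta_j^{(j-1)}(0) \ . \label{eq:ResQ}
\end{align}

It remains to find the integration constant. The rescaling $u\to\kappa^{-1/3}u$, $\rho\to\kappa^{1/3}\rho$ turns \eqref{eq:model} into the model with $\kappa=1$ and data $q(\kappa^{-1/3}u)$. The residue depends continuously on finitely many derivatives of the data. Therefore, the constant is the residue for the $u$-independent data $q(0)$, i.e. for the product geometry $\mathbb{R}^{1,1}\times\Sigma$.

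For constant $w$, the reduced Lagrangian is a polynomial in the 2d curvature scalar $R_2$ and its derivatives. We write it as:
\begin{align}
 \int_\Sigma\calL\,d^{d-2}x=\sqrt{-g_2}\left(\mathrm{const}+\frac{\sigma}{4\pi}R_2+\dots\right) \ , \label{eq:sigma}
\end{align}
where the dots are terms $\Box^kR_2$ with $k\geq1$, and terms nonlinear in the curvature. Eq. \eqref{eq:sigma} defines $\sigma$ as a functional of the fields on $\Sigma$. The 2d Riemann tensor is $-\frac12R_2\,\epsilon_{AB}\epsilon_{CD}$, so this is Wald's expression \cite{IW}:
\begin{align}
 \sigma=-2\pi\int_\Sigma\frac{\delta\calL}{\delta R_{\mu\nu\lambda\rho}}\,\epsilon_{\mu\nu}\epsilon_{\lambda\rho} \ ,
\end{align}
evaluated on the product geometry.

The reduced boundary term is an odd Dirichlet boundary term for \eqref{eq:sigma}, so we may compute it from \eqref{eq:Q}. For a flat 2d metric, $N$ is linear in $z$, and the path $q^t$ consists of flat metrics. The dotted terms in \eqref{eq:sigma} then don't contribute, because each of their contributions to $\Theta$ contains $R_2$, $\delta R_2$ or their derivatives. Since $\sqrt{-g_2}R_2=-2\del_z^2N$, what remains is:
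\begin{align}
 \int_\Sigma Q\simeq\frac{\sigma}{2\pi}\,\del_zN=\frac{\sigma}{2\pi}\sqrt{\nu}\,h^{uu}\,\frac{\nabla_un_u}{\sqrt{\nu}}=-\frac{\sigma}{4\pi u} \ .
\end{align}
In the last step, we used $h^{uu}=-1/\nu$ and $\nabla_un_u=\kappa$. The integration constant in \eqref{eq:ResQ} is thus $-\sigma/4\pi$. Substituting into \eqref{eq:residue} and restoring the sign $s$, we arrive at the result \eqref{eq:result}.

\subsection{When the corrections vanish} \label{sec:general:vanish}

The $j$'th correction contains $j-1$ derivatives of an expression with $2j+1$ factors of $q'$. Each of its terms therefore retains at least $j+2\geq3$ factors of $q'(0)$ with no further $u$-derivatives. It follows that the corrections vanish when $q'(0)=0$. This is the case when $B$ is tangent along $\Sigma$ to a null hypersurface with stationary induced fields. For Lovelock gravity, that special case was anticipated in \cite{Neiman2}. If instead $q'(0)$ is of order $\epsilon$, with $\kappa$ fixed and the higher derivatives bounded, then the corrections are $O(\epsilon^3)$.

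We can also characterize the theories that never have corrections. \emph{Every non-degenerate flip contributes exactly $s\sigma/4$ if and only if all the $\beta_{j\geq1}$ vanish identically}, i.e. if and only if $P$ is linear in normal derivatives.

Sufficiency is clear. For necessity, note that \eqref{eq:model} realizes any $\kappa$ and any family $q(u)$. If the corrections always vanish, then each power of $1/\kappa$ gives $\beta_j^{(j-1)}(0)=0$ separately. Shifting the origin of $u$, we find that $\beta_j^{(j-1)}(u)=0$ along every family. Now choose a family that is constant for $u<-1$ and has arbitrary values of $q$ and $q'$ at $u=0$. Along it, $\beta_j(u)$ is a polynomial that vanishes for $u<-1$. Hence $\beta_j(0)=0$.

\subsection{Corners as a limiting case} \label{sec:general:corner}

Consider next a sharp corner along a closed spacelike surface $\Sigma$. We introduce normal coordinates $y^A$ around it, in which $ds^2=\eta_{AB}dy^Ady^B+\gamma_{ij}(x)dx^idx^j+O(y)$. We round off the corner at a scale $\lambda$, replacing it by the hypersurface:
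\begin{align}
 y^A=\lambda\,c^A(v,x,\lambda) \ .
\end{align}
Here $v$ ranges over a compact interval, and $c^A$ is smooth up to $\lambda=0$. We assume that at $\lambda=0$, the function $\del_vc\cdot\del_vc$ has only simple zeros, away from the endpoints. The shape of the rounding is otherwise arbitrary, and may vary along $\Sigma$.

The induced fields are then:
\begin{align}
 h_{vv}=\lambda^2\big(\del_vc\cdot\del_vc+O(\lambda)\big) \ ; \qquad h_{vi}=O(\lambda^2) \ ; \qquad h_{ij}=\gamma_{ij}+O(\lambda) \ ,
\end{align}
and the matter fields differ from their values on $\Sigma$ by $O(\lambda)$. Throughout, $O(\lambda^k)$ means $\lambda^k$ times a smooth function. For small $\lambda$, each zero of $\del_vc\cdot\del_vc$ gives a non-degenerate flip, which we may shift to $v=0$.

Let us follow the construction of section \ref{sec:setup:flip} for one such flip. The orthogonal transport moves the $x^i$ by $O(\lambda^2)$, and gives $H=\lambda^2\hat H$, with $\hat H$ smooth and positive. We choose $\kappa=\lambda^2$. Eq. \eqref{eq:eikonal} is then regular at $\lambda=0$, and so are the Taylor coefficients of its solution. The second orthogonal transport again moves the $x^i$ by $O(\lambda^2)$. As a result, $q(0)$ differs from the fields on $\Sigma$ by $O(\lambda)$, and all the $u$-derivatives of $q$ at $u=0$ are $O(\lambda)$. By the homogeneity of $\beta_j$, the $j$'th correction scales as $\lambda^{-2j}\lambda^{2j+1}=\lambda$. The rounded corner therefore contributes:
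\begin{align}
 \Im S_{\mathrm{corner}}=\frac{\sigma}{4}\sum_{\mathrm{flips}}s+O(\lambda) \ . \label{eq:corner}
\end{align}
The sum counts, with signs, the null directions through which the normal turns. It is 1 for a convex corner between spacelike and timelike patches. It is 2 for the corners of a lens-shaped region with a purely spacelike or purely timelike boundary. This establishes \eqref{eq:old} at corners for all the theories of section \ref{sec:setup:Q}, as expected in \cite{Neiman3,Neiman4}.

\subsection{Stationary black holes} \label{sec:general:BH}

We defined $\sigma$ using a product geometry. Let us show that it is also the entropy of an actual black hole. Suppose that the fields are smooth and invariant under a Killing vector $\xi$, with a compact bifurcation surface $\Sigma$ and unit surface gravity. The Wald entropy is $2\pi\int_\Sigma\mathbf{Q}_\xi$, where $\mathbf{Q}_\xi$ is the Noether charge form \cite{Wald,IW}.

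In normal coordinates, $\xi$ is the boost of the $y^A$. We use the gauge $y^A\calA_A=0$. Let $\Phi_0$ be the product configuration with the same induced fields on $\Sigma$. It is invariant under the same boost, and $\Phi-\Phi_0=O(y)$. We interpolate linearly between the two, and show that the entropy is constant along the way.

For a $\xi$-invariant configuration, the off-shell Noether identity in form notation reads $d\mathbf{Q}_\xi=-\xi\cdot\mathbf{L}-\mathbf{C}_\xi$. The constraint form $\mathbf{C}_\xi$ is linear in $\xi$ and in $E$, with no derivatives of either. For a $\xi$-invariant variation, the identity gives:
\begin{align}
 d\left(\delta\mathbf{Q}_\xi-\xi\cdot\boldsymbol{\Theta}\right)=-\xi\cdot(\mathbf{E}\,\delta\Phi)-\delta\mathbf{C}_\xi \ . \label{eq:Noether}
\end{align}
Take $\delta\Phi=f(y\cdot y/\lambda^2)(\Phi-\Phi_0)$, where $f$ has compact support and equals 1 near zero. Integrate \eqref{eq:Noether} over the half-slice $y^0=0$, $y^1\geq0$. Up to a sign, the left-hand side gives $\delta\int_\Sigma\mathbf{Q}_\xi$, which is independent of $\lambda$. On the right-hand side, the support has width $O(\lambda)$, and both $\xi$ and $\delta\Phi$ are $O(\lambda)$ on it. Since $E$ is of second order, $\delta E=O(1/\lambda)$. The integral is thus $O(\lambda)$, and must vanish. We conclude that the Wald entropy equals $\sigma$.

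All slices of the horizon carry the same induced fields as $\Sigma$, up to gauge. Consider, then, the lens-shaped regions of \cite{Neiman2}, bounded by two spacelike or two timelike hypersurfaces that meet at one slice of each horizon. There are two corners, with two convex flips in each. Eq. \eqref{eq:corner} gives $\Im S=\sigma$. Thus, the action of these regions reproduces the black hole entropy in every theory of our class.

\section{The imaginary action in specific theories} \label{sec:examples}

To find $\beta$, it is enough to evaluate $\calE^\tau_\tau$ on the static metric $-d\tau^2+dz^2+\gamma_{ij}(w(z),x)dx^idx^j$. By \eqref{eq:beta}, $-\beta$ is the coefficient of $\del_z^2w$, with $\chi=w_z^2$. Below, $\tilde R^{ij}{}_{kl}$ and $D_i$ are the curvature and covariant derivative of $\gamma_{ij}$. Integrals over $\Sigma$ include the measure $\sqrt{\gamma}\,d^{d-2}x$.

\subsection{Lovelock gravity} \label{sec:examples:Lovelock}

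The Lagrangian is $\sqrt{-g}\sum_mc_m\langle(R/2)^m\rangle$, with $c_1=1/16\pi G$. The angular brackets denote the contraction of all upper and all lower indices with a generalized Kronecker delta. For example, $\langle R/2\rangle$ is the Ricci scalar. Also, $\langle k^p\rangle=p!\,e_p(k)$, where $e_p$ is the $p$'th elementary symmetric polynomial in the eigenvalues of $k_i^j$.

On a product geometry, the term linear in $R_2$ gives the Jacobson-Myers entropy:
\begin{align}
 \sigma=4\pi\sum_mm\,c_m\int_\Sigma\big\langle(\tilde R/2)^{m-1}\big\rangle \ .
\end{align}
On the static metric, the $\tau\tau$ component of the field equations is half the Lovelock scalar of the spatial slice. The only curvature component that contains $\del_z^2w$ is $R^{zi}{}_{zj}=-\del_z^2w\,k^i_j+\dots$. Inside the brackets, the Gauss equation replaces the tangential components of $R/2$ by $\tilde R/2-\chi k^2$. This gives:
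\begin{align}
 \beta=\sum_mm\,c_m\int_\Sigma\big\langle k\,(\tilde R/2-\chi k^2)^{m-1}\big\rangle \ . \label{eq:betaLovelock}
\end{align}
Expanding in $\chi$ and substituting into \eqref{eq:result}, we find:
\begin{align}
 \begin{split}
  \Im S=\pi\sum_{\mathrm{flips}}s\sum_mm\,c_m\Bigg[&\int_\Sigma\big\langle(\tilde R/2)^{m-1}\big\rangle \\
  &+\sum_{j=1}^{m-1}\binom{m-1}{j}\frac{j!}{(2j+1)!}\left(\frac{2}{\kappa}\right)^j\frac{d^{j-1}}{du^{j-1}}\int_\Sigma\big\langle k^{2j+1}(\tilde R/2)^{m-1-j}\big\rangle\Bigg]_{u=0} \ .
 \end{split} \label{eq:Lovelock}
\end{align}
The first line is the corner result of \cite{Neiman2}. The second line is the contribution that was left unevaluated there.

The brackets in the second line have $2m-1$ upper indices. They therefore vanish for the topological term $d=2m$. If $c_m\neq0$ for some $2\leq m<d/2$, then $\beta_{m-1}$ is nonzero on a flat torus with $k_i^j=\delta_i^j$. By section \ref{sec:general:vanish}, the entropy term alone gives the contribution of every smooth flip if and only if all such $c_m$ vanish.

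For Einstein-Gauss-Bonnet gravity, eq. \eqref{eq:Lovelock} reads:
\begin{align}
 \Im S=\sum_{\mathrm{flips}}s\left[\frac{A}{16G}+2\pi c_2\int_\Sigma\tilde R+4\pi c_2\int_\Sigma\frac{e_3(k)}{\kappa}\right] \ . \label{eq:GB}
\end{align}
Here $k$ and $\kappa=|L^\mu L^\lambda\nabla_\mu n_\lambda|$ scale as the first and third powers of $L$. The last integrand can thus be evaluated with any normalization of $L$ along $\Sigma$.

\subsection{Unboundedness in flat space} \label{sec:examples:unbounded}

The last term in \eqref{eq:GB} need not be small, even for large regions. Take Minkowski space with $d\geq5$ and $c_2\neq0$, and let $\Omega$ be spherically symmetric. We choose its cross-section to be a strictly convex disk in the $(t,r)$ half-plane, away from $r=0$. There are four flips, all convex, at the points where the boundary curve $r(t)$ has $|\dot r|=1$.

Normalizing $L^r=\pm1$, we have $\kappa=|\ddot r|$ and $k_i^j=\pm\delta_i^j/r$. The upper sign applies to the two outer flips, and the lower sign to the two inner ones. Let $D\equiv d-2$, and let $\omega_D$ be the area of the unit sphere. Each flip then contributes:
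\begin{align}
 \omega_D\left[\frac{r^D}{16G}+4\pi c_2\binom{D}{2}r^{D-2}\pm4\pi c_2\binom{D}{3}\frac{r^{D-3}}{|\ddot r|}\right] \ .
\end{align}
By a small local deformation of the disk, we can make $|\ddot r|$ arbitrarily small at any one flip, without moving that flip or affecting the others. Doing this at an outer flip or an inner flip sends $\Im S$ to infinity with opposite signs. Thus, $\Im S$ is unbounded both above and below, while the areas and entropies of the flips stay fixed.

\subsection{Scalar-tensor theories} \label{sec:examples:scalar}

With $X=-\frac12(\nabla\phi)^2$, the Horndeski Lagrangian \cite{Horndeski,DGSZ} is $\sqrt{-g}$ times:
\begin{align}
 G_2-G_3\Box\phi+G_4R+G_{4X}\big\langle(\nabla\nabla\phi)^2\big\rangle+G_5G^{\mu\nu}\nabla_\mu\nabla_\nu\phi-\tfrac16G_{5X}\big\langle(\nabla\nabla\phi)^3\big\rangle \ .
\end{align}
It belongs to our class when $G_3$, $G_4$ and $G_5$ are polynomial in $X$, with arbitrary smooth dependence on $\phi$. On a product geometry, the Einstein tensor along $\Sigma$ contains $-\frac12R_2\gamma^{ij}$. Eq. \eqref{eq:sigma} then gives:
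\begin{align}
 \sigma=4\pi\int_\Sigma\left(G_4-\tfrac12G_5D^iD_i\phi\right)_{X=-\frac12D_i\phi D^i\phi} \ .
\end{align}
By \eqref{eq:corner}, this functional governs $\Im S$ at corners. For the coupling $G^{\mu\nu}\nabla_\mu\phi\nabla_\nu\phi$, an entropy with this dependence on the tangential gradient was obtained holographically in \cite{CMN}.

At smooth flips, corrections now appear already in $d=4$. We give two examples. The $G_3$ term contributes $\frac12\int_\Sigma\nabla G_3\cdot\nabla\phi$ to $\calE^\tau_\tau$, from which we read off:
\begin{align}
 \beta=\frac{\chi}{2}\int_\Sigma\phi'^3\,G_{3X}\big|_{X=-\frac12(D_i\phi D^i\phi+\chi\phi'^2)} \ .
\end{align}
In particular, for GR with a cubic Galileon term $c\,(\nabla\phi)^2\Box\phi$, we have $\beta_1=c\int_\Sigma\phi'^3$, and:
\begin{align}
 \Im S=\sum_{\mathrm{flips}}s\left[\frac{A}{16G}-\frac{\pi c}{3}\int_\Sigma\frac{(L^\mu\del_\mu\phi)^3}{\kappa}\right] \ . \label{eq:Galileon}
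\end{align}

Next, consider the coupling $f(\phi)\langle(R/2)^2\rangle$ in $d=4$. It contributes $4\int_\Sigma\hat G^{ab}\nabla_a\nabla_bf$ to $\calE^\tau_\tau$, where $\hat G$ is the Einstein tensor of the static spatial slice. We have $\hat G^z_z=-\tilde R/2+\chi\det k$ and $\hat G^i_j=\del_z^2w\,(\delta^i_j\tr k-k^i_j)+\dots$, while $\nabla_i\nabla^jf=D_iD^jf+\chi f'k_i^j$. Collecting the terms proportional to $\chi\,\del_z^2w$, we get $\beta_1=-12\int_\Sigma f'\det k$, where $f'$ is the $u$-derivative of $f(\phi)$. Adding the GR term, the result is:
\begin{align}
 \Im S=\sum_{\mathrm{flips}}s\left[\frac{A}{16G}+2\pi\int_\Sigma f\tilde R+4\pi\int_\Sigma\frac{(L^\mu\del_\mu f)\det k}{\kappa}\right] \ .
\end{align}
This agrees with the reduction of \eqref{eq:GB} from $d=5$ on a circle whose length is proportional to $f$.

\section{Comparison with direct evaluations} \label{sec:compare}

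We derived \eqref{eq:result} without using any explicit higher-derivative boundary term. We now check it in cases where such terms can be integrated directly.

For the cubic Galileon, the boundary term of \cite{PS} on a timelike patch can be written as:
\begin{align}
 Q=c\sqrt{-h}\left(\tfrac23\phi_z^3-(\nabla\phi)^2\phi_z\right) \ ,
\end{align}
where $\phi_z$ is the unit normal derivative. Near a convex flip, we have $\sqrt{-h}\approx\sqrt{2\kappa u}\sqrt{\gamma}$ and $\phi_z\approx\phi'/\sqrt{2\kappa u}$, while $(\nabla\phi)^2$ is finite. The only singular term is therefore $c\sqrt{\gamma}\,\phi'^3/(3\kappa u)$. Multiplying its residue by $-\pi$, we recover the correction in \eqref{eq:Galileon}.

For Lovelock gravity in flat space, the boundary term \cite{Myers,Neiman2} of order $m$ reduces to:
\begin{align}
 Q_m=C_m\sqrt{-h}\,e_{2m-1}(K) \ ; \qquad C_m=2m\,4^{m-1}\big((m-1)!\big)^2 \ ,
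\end{align}
where $K_a^b$ is the extrinsic curvature for a unit normal. Consider the ball $t^2+r^2\leq1$. On its boundary, take $\nu=r^2-t^2$. There are two flips, at $r=r_0\equiv1/\sqrt2$. The eigenvalues of $K_a^b$ are $\nu^{-1/2}$, with multiplicity $D$, and $-\nu^{-3/2}$. The volume element is $\omega_D\sqrt{\nu}\,r^{D-1}dt$. Near either flip, the boundary integral becomes:
\begin{align}
 \frac{C_m\omega_Dr_0^{D-2}}{4}\int d\nu\,\frac{(1+\nu)^{(D-1)/2}}{(1-\nu)^{1/2}}\left[\binom{D}{2m-1}\frac{1}{\nu^{m-1}}-\binom{D}{2m-2}\frac{1}{\nu^m}\right] \ .
\end{align}
The first factor in the integrand expands as $1+D\nu/2+(D^2-2D+4)\nu^2/8+\dots$. We take $-\pi$ times the residue, and divide by the entropy term $\pi m(2m-2)!\binom{D}{2m-2}\omega_Dr_0^{D-2m+2}$. This gives the ratios:
\begin{align}
 m=1:\ \ 1 \ ; \qquad m=2:\ \ \frac{D+4}{6} \ ; \qquad m=3:\ \ \frac{D^2+6D+20}{60} \ . \label{eq:ratios}
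\end{align}
As required, the last two equal 1 in the topological cases $d=4$ and $d=6$.

Let us now obtain the same numbers from \eqref{eq:Lovelock}. In terms of $v=r_0-|t|$, the boundary has $h_{vv}=-(4v/r_0)(1-5v/2r_0+\dots)$ and $r=r_0+v-v^2/r_0+\dots$. The normal form \eqref{eq:normal} is reached with:
\begin{align}
 \kappa=\frac{2}{r_0} \ ; \qquad u=v-\frac{v^2}{2r_0}+\dots \ ; \qquad r=r_0+u-\frac{u^2}{2r_0}+\dots \ .
\end{align}
Inside the brackets of \eqref{eq:Lovelock}, each factor of $k$ becomes $r'/r$, and each factor of $\tilde R/2$ becomes $1/r^2$. For $m=2$, the ratio is $1+(D-2)/6$. For $m=3$, we use $(r^{D-5}r'^5)'=(D-10)r_0^{D-6}$ at $u=0$, and find:
\begin{align}
 1+\frac{D-4}{3}+\frac{(D-4)(D-10)}{60} \ .
\end{align}
Both values agree with \eqref{eq:ratios}. The $m=3$ case tests the $u$-derivative in \eqref{eq:result}, as well as the normal form beyond leading order.

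\section{Discussion} \label{sec:discuss}

We have evaluated the imaginary part of the action for smooth boundaries with non-degenerate flips, in a general second-order theory. It is determined by two pieces of data: the entropy functional, and the nonlinear part of the quasilocal energy. At sharp corners only the first survives. The relation between $\Im S$ and black hole entropy is therefore a general property of these theories, and doesn't rely on the topological origin of the Lovelock terms.

On smooth boundaries, $\Im S$ contains more information than the entropy. A smooth flip can be approached by ever blunter corners, as in \cite{Neiman2}. Each of those corners contributes $s\sigma/4$, whereas the limiting boundary contributes the full expression in \eqref{eq:result}. The imaginary action is thus discontinuous under this limit. The corner prescription can still be adopted as a definition, but it then differs from the limit of the action on complex metrics.

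The example of section \ref{sec:examples:unbounded} also affects the interpretation of $e^{-\Im S}$ as a damping factor. In Gauss-Bonnet gravity, neither choice of the overall sign makes $\Im S$ bounded below, however small the nonzero coupling is. The divergence occurs as the boundary approaches an expanding or contracting lightsheet. Hence, an action for null boundaries in these theories cannot in general be obtained as a limit of smooth ones. In particular, the proposal of \cite{Neiman1,Neiman2} to locate the flips on a lightsheet by minimizing $\Im S$ would need to exclude such smooth approximations.

Several extensions remain open. At degenerate flips, where the left-hand side of \eqref{eq:nondeg} vanishes at some points, the corrections become singular along $\Sigma$ and must be read as distributions. For Lovelock gravity, the framework of \cite{BFS} should apply there. For non-polynomial couplings, the boundary term probes arbitrarily large values of the kinetic invariants near a flip, and the sum in \eqref{eq:result} may be infinite. Finally, with higher-order field equations, fixing the induced fields no longer gives a variational principle. The argument of section \ref{sec:general:model} then fails, and we expect $\Im S$ to depend on the extrinsic geometry as well.

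\end{document}
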